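\documentclass[prb,aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\LB}{\mathcal{L}^{\rm BO}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\lo}{{\rm lo}}
\newcommand{\hi}{{\rm hi}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Pole confinement and global bounds for the nonchiral intermediate long-wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the real multisoliton solutions of the nonchiral intermediate long-wave equation exist for all times and that their poles stay uniformly away from the boundary of the admissible strip, in both the hyperbolic and the elliptic case. This answers a question of Berntson, Langmann, and Lenells. In the hyperbolic case we obtain optimal bounds on the poles, a closed formula, and resolution into solitons with explicit phase shifts. We also remove the multisoliton assumption. The $L^2$ norm of every smooth real periodic solution stays within an explicit additive constant of its initial value, and on the line every smooth real solution whose data have a finite first absolute moment is bounded in $L^2$. Examples show that neither reality nor decay can be dropped.
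\end{abstract}

\maketitle

\section{Introduction}
Nonlinear waves on the edge of a fractional quantum Hall system can be modeled by the Benjamin-Ono (BO) equation, whose solitons are described by complex poles moving like the particles of a Calogero-Moser-Sutherland (CMS) model.\cite{CLP} For a narrow sample with two interacting edges, Berntson, Langmann, and Lenells\cite{BLL} proposed the nonchiral intermediate long-wave (ILW) equation. Their main mathematical result is a construction of multisoliton solutions, governed by the hyperbolic CMS model on the line and by the elliptic one on the circle.

That construction is conditional: it is valid only while the poles are distinct and remain in a certain strip. In Appendix~A of Ref.~[\onlinecite{BLL}] it is conjectured that the poles never leave the strip. Later papers develop the integrable structure of the equation,\cite{BLL2,BLL3} but, as far as we know, neither this conjecture nor the boundedness of general solutions has been settled. The two problems are related, since the $L^2$ norm diverges when a pole approaches the boundary.

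For the standard ILW equation the $L^2$ norm is conserved. Global solutions can then be obtained by comparison with the BO equation,\cite{ABFS,CLOP} and uniform bounds are known also in negative Sobolev spaces.\cite{HKV} For the nonchiral equation the conserved quadratic quantity is $\int(u^2-v^2)\,dx$, which has no sign, and comparison with the BO equation gives only bounds that grow exponentially in time.

We prove the conjecture for real solutions, with bounds that are uniform in time, and show that it fails for complex ones. We then prove the corresponding $L^2$ bound for all smooth real periodic solutions and for all smooth real solutions on the line with decaying data. Our treatment of multisolitons builds on the projection method,\cite{OP,R} and it is close in spirit to work of Sun\cite{Sun} on the BO equation and of G\'erard and Lenzmann\cite{GL} on the Calogero-Moser derivative Schr\"odinger equation. For general solutions we adapt the BO Lax pair, in the form used by G\'erard and Kappeler,\cite{GK} to an indefinite inner product, and we rely on their trace formulas. Counting negative eigenvalues of an operator pencil is a familiar device in stability theory;\cite{KM} here it supplies the missing coercive conservation law.

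\paragraph*{Plan.} Section~\ref{sec:ILW} recalls the equation and its pole ansatz. Our results are stated in Sections~\ref{sec:hyp} (hyperbolic case) and \ref{sec:ell} (elliptic case), and Section~\ref{sec:final} contains final remarks. The proofs for multisolitons are in Appendix~\ref{app:A}, and those for general solutions are in Appendix~\ref{app:B}.

\section{Nonchiral ILW equation}
\label{sec:ILW}
Fix $\delta>0$ and put $\kappa=\pi/2\delta$. The equation is
\begin{equation}
\label{2ILW}
u_t+2uu_x+Tu_{xx}+\tilde Tv_{xx}=0,\qquad v_t-2vv_x-Tv_{xx}-\tilde Tu_{xx}=0,
\end{equation}
where $T$ and $\tilde T$ are the Fourier multipliers with symbols $\ii\coth(\delta k)$ and $\ii/\sinh(\delta k)$. In the hyperbolic case $x\in\R$, and in the elliptic case $x\in\R/L\Z$. Solutions are real unless stated otherwise, and \emph{smooth} means that $u$, $v$, and all their $x$-derivatives are in $L^2$. Smooth data have a unique global smooth solution (Lemma~\ref{lem:global}). We write $\|\cdot\|$ for the $L^2$ norm over $\R$ or over one period, and
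\begin{equation}
K(t)=\big(\|u(\cdot,t)\|^2+\|v(\cdot,t)\|^2\big)^{1/2}.
\end{equation}
This quantity is not conserved: $dK^2/dt=-4\int u\tilde Tv_{xx}\,dx$.

Let $\alpha(z)=\kappa\coth(\kappa z)$ in the hyperbolic case. In the elliptic case let $\alpha(z)=\lim_{M\to\infty}\sum_{|n|\leq M}\kappa\coth\kappa(z-nL)$, which is the function $\zeta_2$ of Ref.~[\onlinecite{BLL}]. For points $z_1,\ldots,z_N$ in the strip $\Sigma=\{\delta/2<\Im z<3\delta/2\}$, the pole ansatz is
\begin{equation}
\label{ansatz}
u=2\Re\sum_{j=1}^N\ii\alpha(x-z_j-\ii\delta/2),\qquad v=-2\Re\sum_{j=1}^N\ii\alpha(x-z_j+\ii\delta/2).
\end{equation}
We use the following result of Ref.~[\onlinecite{BLL}]: \emph{If, on some time interval, the $z_j(t)$ lie in $\Sigma$, are distinct (modulo $L$ in the elliptic case), and satisfy
\begin{equation}
\label{BT}
\dot z_j=2\ii\sum_{k\neq j}\alpha(z_j-z_k)-2\ii\sum_{k=1}^N\alpha(z_j-\bar z_k+\ii\delta),
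\end{equation}
then \eqref{ansatz} solves \eqref{2ILW} on that interval, and the $z_j$ obey the CMS equations $\ddot z_j=4\sum_{k\neq j}\alpha''(z_j-z_k)$.}

\section{Results: Hyperbolic Case}
\label{sec:hyp}
\subsection{Multisoliton solutions}
Given real numbers $c_1<\cdots<c_N$ and $x_1,\ldots,x_N$, define
\begin{equation}
y_j=\delta+\frac1{2\kappa}\arctan\frac{c_j}{2\kappa},\qquad A_{jk}=\frac{(c_j-c_k)^2}{(c_j-c_k)^2+16\kappa^2},
\end{equation}
and
\begin{equation}
\label{F}
F_\pm(x,t)=\sum_{I\subset\{1,\ldots,N\}}\ \prod_{j\in I}\Big(\pm\ee^{2\kappa(x_j+c_jt-x+\ii y_j-\ii\delta/2)}\Big)\prod_{j,k\in I,\ j<k}A_{jk}.
\end{equation}

\begin{theorem}
\label{thm:hyp}
There is a bijection between unordered $N$-tuples of points $z_j(0)\in\Sigma$, repetitions allowed, and parameters $(c_j,x_j)$ as above, with the following properties.

{\rm(a)} The solution of \eqref{2ILW} with initial data \eqref{ansatz} is
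\begin{equation}
\label{uvF}
u=-2\Im\partial_x\log F_+,\qquad v=2\Im\partial_x\log F_-\qquad(t\in\R).
\end{equation}
It has the form \eqref{ansatz} for every $t$. Except at finitely many times, its poles are distinct and satisfy \eqref{BT}.

{\rm(b)} For all $j$ and all $t\in\R$,
\begin{equation}
\label{confine}
\delta/2<y_1\leq\Im z_j(t)\leq y_N<3\delta/2 .
\end{equation}

{\rm(c)} Let $\gamma=\min_j(c_{j+1}-c_j)$. As $t\to\pm\infty$, the poles can be labeled so that
\begin{equation}
\label{asym}
z_j(t)=x_j+c_jt+\ii y_j+\frac1{2\kappa}\sum_{k:\ \pm(k-j)>0}\log A_{jk}+O\big(\ee^{-2\kappa\gamma|t|}\big).
\end{equation}
\end{theorem}

By (c), both inner bounds in \eqref{confine} are optimal. Also by (c), every multisoliton separates into $N$ solitons with distinct velocities, up to an error that is exponentially small in every Sobolev norm. In particular, there are no bound states of solitons.

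\subsection{Examples}
With $\psi=2\kappa(\Im z-\delta)\in(-\pi/2,\pi/2)$, a single pole $z$ contributes
\begin{equation}
\label{profile}
u=\frac{2\kappa\cos\psi}{\cosh2\kappa(x-\Re z)-\sin\psi},\qquad v=\frac{2\kappa\cos\psi}{\cosh2\kappa(x-\Re z)+\sin\psi}
\end{equation}
to \eqref{ansatz}. For $N=1$ its velocity is $2\kappa\tan\psi$, and integration gives
\begin{equation}
\label{onenorm}
\|u\|^2+\|v\|^2=8\kappa(1+\psi\tan\psi).
\end{equation}

Poles can collide. Indeed, take $z_1(0)=z_2(0)$ in Theorem~\ref{thm:hyp} and restart the solution at a slightly earlier time, when the poles are distinct. The CMS equations then become singular in finite time, although $u$ and $v$ remain smooth.

The conjecture in Ref.~[\onlinecite{BLL}] is formulated also for complex solutions, in which the $\bar z_k$ are replaced by independent poles $w_k$. In that generality it is false. For one pole of each kind the equations are $\dot z=\dot w=-2\ii\alpha(z-w+\ii\delta)$. If $z(0)=s+\ii\delta$ and $w(0)=-\ii\delta$ with $s>0$, both poles move with the constant velocity $-2\ii\kappa\tanh\kappa s$. Thus $z$ reaches the boundary of $\Sigma$ at time $\delta/(4\kappa\tanh\kappa s)$, and the solution blows up.

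\subsection{Derivation of multisoliton solutions}
As in the projection method,\cite{OP} the numbers $\ee^{2\kappa(z_j(t)-\ii\delta/2)}$ are the eigenvalues of a matrix $Z(t)=\ee^{\kappa t\Lambda}Z\ee^{\kappa t\Lambda}$. The key point is that, for the complex velocities \eqref{BT}, one can arrange that both $\Lambda$ and $(\Lambda+2\ii\kappa)Z$ are Hermitian. This property is preserved in time, and it confines the eigenvalues to a fixed sector. Details are given in Appendix~\ref{app:hyp}.

\subsection{General solutions}
The boundedness expressed by \eqref{confine} is not special to multisolitons, but it does require decay.

\begin{theorem}
\label{thm:line}
{\rm(a)} If a smooth real solution of \eqref{2ILW} on $\R$ satisfies $\int|x|\,(|u|+|v|)\,dx<\infty$ at $t=0$, then $\sup_{t\in\R}K(t)<\infty$.

{\rm(b)} For every real $\epsilon\neq0$, the smooth solution with $u(x,0)=v(x,0)=\epsilon(1+x^2)^{-3/10}$ satisfies $\sup_{0\leq s\leq t}K(s)\geq c\,t^{1/12}$ for some $c>0$ and all $t\geq1$.
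\end{theorem}

Part (a) is proved in Appendix~\ref{app:line} by estimating periodic solutions uniformly in the period. Part (b) follows from a virial identity; see Appendix~\ref{app:growth}.

\section{Results: Elliptic case}
\label{sec:ell}
In the periodic setting, $K$ is conserved up to an error that depends on neither the solution nor the time.

\begin{theorem}
\label{thm:per}
Every smooth real $L$-periodic solution of \eqref{2ILW} satisfies, for all $t\in\R$,
\begin{equation}
\label{almost}
|K(t)-K(0)|\leq C_*\equiv\frac{16\sqrt2\,\pi\,\sigma(2+\sigma)}{\sqrt L},\qquad \sigma\equiv\sum_{n=0}^\infty\bigg(\sqrt{\coth\frac{(2n+1)\pi\delta}{2L}}-1\bigg).
\end{equation}
\end{theorem}

For fixed $L$ and $\delta\to\infty$ we have $C_*=O(\ee^{-\pi\delta/L})$, so \eqref{almost} turns into the conservation law of two uncoupled BO equations.

The idea of the proof is as follows. The equation has a Lax operator $J^{-1}Q$ with $Q$ and $J$ self-adjoint and $J$ indefinite. For each real $r$, the number of negative eigenvalues of $Q-rJ$ is conserved. Up to a trace class error, $Q-rJ$ is the direct sum of the BO Lax operator of $u$ minus $r$ and the BO Lax operator of $v$ plus $r$. Integrating the eigenvalue count over $r$ therefore produces $\|u\|^2$ and $\|v\|^2$ with the \emph{same} sign. See Appendices~\ref{app:lax} and \ref{app:per}.

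Theorem~\ref{thm:per} yields the elliptic case of the conjecture (Appendix~\ref{app:ell}).

\begin{theorem}
\label{thm:ell}
For arbitrary $z_1(0),\ldots,z_N(0)\in\Sigma$, repetitions allowed, the $L$-periodic solution with initial data \eqref{ansatz} has the form \eqref{ansatz} for all $t\in\R$. Its poles satisfy \eqref{BT} whenever they are distinct modulo $L$. They stay uniformly away from the boundary of $\Sigma$: with $\psi_j=2\kappa(\Im z_j-\delta)$,
\begin{equation}
\label{ellbound}
8\kappa\sum_{j=1}^N\big(1+\psi_j(t)\tan\psi_j(t)\big)\leq\big(K(0)+C_*\big)^2\qquad(t\in\R).
\end{equation}
\end{theorem}

\section{Final remarks}
\label{sec:final}
We showed that real multisolitons of the nonchiral ILW equation are global and uniformly regular. We also decided whether all smooth real solutions are bounded in $L^2$: they are on the circle, and on the line they are if the data decay but not in general.

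Some questions remain. We do not know the weakest decay that suffices in Theorem~\ref{thm:line}(a), and we do not claim that the constant $C_*$ or the exponent $1/12$ is optimal. For general solutions we have not treated rough data, uniform bounds on higher Sobolev norms, or soliton resolution.

\appendix
\section{Derivation of soliton solutions}
\label{app:A}
\subsection{Hyperbolic case}
\label{app:hyp}
The map $z\mapsto\omega=\ee^{2\kappa(z-\ii\delta/2)}$ takes $\Sigma$ bijectively to the upper half-plane. Call a triple $(Z,f,\Lambda)$ \emph{admissible} if $Z$ is an invertible $N\times N$ matrix, $f\in\C^N$, $\Lambda=\Lambda^*$, and
\begin{equation}
\label{adm}
Z-Z^*=2\ii ff^*,\qquad(\Lambda+2\ii\kappa)Z=Z^*(\Lambda-2\ii\kappa).
\end{equation}
Let $c_1\leq\cdots\leq c_N$ be the eigenvalues of $\Lambda$.

\subsubsection{Location of the eigenvalues}
Suppose $Ze=\omega e$ with $|e|=1$, and put $c=e^*\Lambda e\in[c_1,c_N]$. By \eqref{adm}, $\omega(c+2\ii\kappa)$ is real and $\Im\omega=|f^*e|^2\geq0$. Since $\omega\neq0$, it follows that $\omega$ is a positive multiple of $2\ii\kappa-c$. Hence $f^*e\neq0$, and $\omega$ corresponds to a point $z\in\Sigma$ with
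\begin{equation}
\label{height}
\Im z=\delta+\frac1{2\kappa}\arctan\frac c{2\kappa}\in[y_1,y_N].
\end{equation}

\subsubsection{Parametrization}
Given $\omega_1,\ldots,\omega_N$ in the upper half-plane, put $f_j=(\Im\omega_j)^{1/2}$. Let $Z$ be upper triangular with $Z_{jj}=\omega_j$ and $Z_{jk}=2\ii f_jf_k$ for $j<k$. Then the first relation in \eqref{adm} holds. The second reads $\Lambda Z-Z^*\Lambda=-2\ii\kappa(Z+Z^*)$. It has exactly one solution $\Lambda$, because $Z$ and $Z^*$ have disjoint spectra, and this solution is Hermitian, because $\Lambda^*$ solves the same equation. By Schur's theorem, every admissible triple is unitarily equivalent to one of this form. Thus unordered $N$-tuples in $\Sigma$ correspond bijectively to unitary equivalence classes of admissible triples.

In an orthonormal eigenbasis of $\Lambda$, the relations \eqref{adm} are equivalent to
\begin{equation}
\label{cauchy}
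Z_{jk}=\frac{-2\ii(c_k-2\ii\kappa)f_j\bar f_k}{c_j-c_k+4\ii\kappa}.
\end{equation}
In particular $Z_{jj}=|f_j|^2(\ii-c_j/2\kappa)$. By Cauchy's determinant formula, the principal minors of $Z$ are
\begin{equation}
\label{minors}
\det(Z_{jk})_{j,k\in I}=\prod_{j\in I}Z_{jj}\prod_{j,k\in I,\ j<k}A_{jk}.
\end{equation}
So $Z$ is invertible exactly when the $c_j$ are distinct and all $f_j\neq0$. We may take $f_j>0$ and define $x_j\in\R$ by $Z_{jj}=\ee^{2\kappa(x_j+\ii y_j-\ii\delta/2)}$. This is the bijection in Theorem~\ref{thm:hyp}.

\subsubsection{Time evolution}
Put $Z(t)=\ee^{\kappa t\Lambda}Z\ee^{\kappa t\Lambda}$ and $f(t)=\ee^{\kappa t\Lambda}f$. Then $(Z(t),f(t),\Lambda)$ is admissible, with parameters $(c_j,x_j+c_jt)$. Let $\omega_j(t)$ be the eigenvalues of $Z(t)$ and $z_j(t)$ the corresponding points of $\Sigma$. Then \eqref{height} gives \eqref{confine}. By \eqref{minors},
\[
F_\pm=\det\big(1\pm\ee^{-2\kappa x}Z(t)\big)=\prod_j\big(1\pm\ee^{-2\kappa x}\omega_j(t)\big),
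\]
and taking logarithmic derivatives shows that \eqref{uvF} equals \eqref{ansatz}.

To prove \eqref{asym}, fix $j$, substitute $\omega=sZ_{jj}(t)$ in $\det(\omega-Z(t))$, and divide by $Z_{jj}(t)^j\prod_{k>j}Z_{kk}(t)$. As $t\to+\infty$, only the minors with $I=\{j+1,\ldots,N\}$ and $I=\{j,\ldots,N\}$ survive. The result is a nonzero constant times $s^{j-1}(s-\prod_{k>j}A_{jk})$, with errors $O(\ee^{-2\kappa\gamma t})$ in the coefficients. Rouch\'e's theorem gives a root with the asymptotics \eqref{asym}. These $N$ roots have different moduli for large $t$, so they are all the roots. The case $t\to-\infty$ is the same with $k<j$. The discriminant of $Z(t)$ is analytic in $t$ and nonzero for large $|t|$, so the eigenvalues are simple except at finitely many times.

It remains to verify \eqref{BT} when the eigenvalues are simple. Choose eigenvectors $e_j$ of $Z(t)$ with $f(t)^*e_j=1$, and write $\Lambda e_j=\sum_l\Lambda_{lj}e_l$. Since $\dot Z=\kappa(\Lambda Z+Z\Lambda)$, first-order perturbation theory gives $\dot z_j=\Lambda_{jj}$. From \eqref{adm},
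\[
e_k^*e_j=\frac{2\ii}{\omega_j-\bar\omega_k},\qquad e_k^*\Lambda e_j=-2\ii\kappa\,\frac{\omega_j+\bar\omega_k}{\omega_j-\bar\omega_k}\,e_k^*e_j .
\]
Hence the rational function
\[
\omega\mapsto\sum_l\frac{\Lambda_{lj}}{\omega_l-\omega}+2\ii\kappa\frac{\omega_j+\omega}{(\omega_j-\omega)^2}
\]
vanishes at $\bar\omega_1,\ldots,\bar\omega_N$ and at infinity. It is therefore a constant multiple of $(\omega-\omega_j)^{-1}\prod_k(\omega-\bar\omega_k)/(\omega-\omega_k)$. Comparing the two singular terms at $\omega_j$ gives
\[
\frac{2\ii\kappa-\Lambda_{jj}}{4\ii\kappa\omega_j}=\sum_k\frac1{\omega_j-\bar\omega_k}-\sum_{k\neq j}\frac1{\omega_j-\omega_k},
\]
that is,
\[
\dot z_j=2\ii\kappa\sum_{k\neq j}\frac{\omega_j+\omega_k}{\omega_j-\omega_k}-2\ii\kappa\sum_k\frac{\omega_j+\bar\omega_k}{\omega_j-\bar\omega_k}.
\]
This is \eqref{BT}. Thus \eqref{uvF} solves \eqref{2ILW} except possibly at finitely many times. It depends smoothly on $t$ in every Sobolev space, so it is a solution for all $t$. This proves Theorem~\ref{thm:hyp}.\qed

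\subsection{Elliptic case}
\label{app:ell}
The power sums $s_m=\sum_j\ee^{2\pi\ii mz_j/L}$, $m=1,\ldots,N$, identify the unordered $N$-tuples in $\Sigma/L\Z$ with an open set $\mathcal C\subset\C^N$. Write $\alpha(z)=\alpha_1(z)+2\kappa z/L$, where $\alpha_1$ is odd and $L$-periodic, and let $h(z)=(2\pi\ii m/L)\ee^{2\pi\ii mz/L}$. For distinct poles, \eqref{BT} is equivalent to
\[
\dot s_m=\ii\sum_{j\neq k}\big(h(z_j)-h(z_k)\big)\alpha_1(z_j-z_k)-2\ii\sum_{j,k}h(z_j)\alpha_1(z_j-\bar z_k+\ii\delta)+\frac{4\kappa}L\Big(N\delta+2\sum_k\Im z_k\Big)\sum_jh(z_j).
\]
The singularities in the first sum are removable, and the second sum has none. Both are holomorphic and symmetric in $(z_j)$ and in $(\bar z_j)$ separately, so they are real-analytic functions of $(s_m)$. So is the last term, since $\sum_k\Im z_k=-(L/2\pi)\log|\prod_k\ee^{2\pi\ii z_k/L}|$. We thus have a real-analytic vector field on all of $\mathcal C$.

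For the same reason, the functions \eqref{ansatz} depend real-analytically on $(s_m)$. Their derivative along the vector field agrees with \eqref{2ILW} on the dense set of distinct poles, hence everywhere. Every integral curve therefore gives a smooth solution.

The elliptic ansatz is the sum of the positive profiles \eqref{profile} over the poles $z_j+nL$, $n\in\Z$. Dropping the cross terms in $K^2$ and using \eqref{onenorm} gives $8\kappa\sum_j(1+\psi_j\tan\psi_j)\leq K(t)^2$. With Theorem~\ref{thm:per}, this proves \eqref{ellbound} on the maximal interval of existence of the curve. The curve thus stays in a compact subset of $\mathcal C$ and is global. This proves Theorem~\ref{thm:ell}.\qed

\section{Bounds for general solutions}
\label{app:B}
We write $D=-\ii\partial_x$, and $\Pi$ and $\Pi'=1-\Pi$ for the projections to frequencies $k\geq0$ and $k<0$. Functions act by multiplication. The \emph{index} of a Hermitian form or operator is the maximal dimension of a subspace on which it is negative definite. The BO Lax operator is $\LB_w=\Pi(D-w)\Pi$, acting on the range of $\Pi$ in $L^2(\R)$ or $L^2(\R/L\Z)$.

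\subsection{Global existence}
The following lemma is obtained by the usual comparison with the BO equation.\cite{ABFS}

\begin{lemma}
\label{lem:global}
Smooth real data on $\R$ or $\R/L\Z$ have a global smooth solution, which is unique in $L^\infty_{\rm loc}(\R;H^2)$. On bounded time intervals its $H^2$ norm is bounded in terms of the initial $H^2$ norm, uniformly for $L\geq1$.
\end{lemma}

\begin{proof}
The symbols $k^2(\coth\delta k-\sgn k)$ and $k^2/\sinh\delta k$ are bounded and decay exponentially. Hence $u(x,t)$ and $v(-x,t)$ solve the BO equation with a forcing term that is $O(K)$ in every $H^s$. The standard energy method gives uniqueness and a local smooth solution, which persists while its $H^2$ norm is bounded. Moreover, $|dK^2/dt|\leq CK^2$, so $K$ is bounded on bounded intervals.

The BO flow conserves $E(u)=\|(\LB_u)^2\Pi u\|^2$.\cite{GK,Sun} By the Gagliardo-Nirenberg inequalities, $\|(\LB_u)^2\Pi u-D^2\Pi u\|\leq C(K)(1+\|u\|_{H^2}^{3/4})$, and the derivative of $(\LB_u)^2\Pi u$ in the direction of the forcing has norm at most $C(K)(1+\|u\|_{H^2})$. So $|\dot E|\leq C(K)(1+E)$. Gronwall's inequality bounds $\|u\|_{H^2}$, and likewise $\|v\|_{H^2}$.
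\end{proof}

\subsection{Lax pair}
\label{app:lax}
Let $(u,v)$ be a smooth $L$-periodic solution. We work on antiperiodic functions, $g(x+L)=-g(x)$, whose frequencies are the odd multiples of $\pi/L$. Put
\[
a=(1+\ee^{-2\delta D})^{-1/2},\qquad b=(1+\ee^{2\delta D})^{-1/2},\qquad J=a^2-b^2=\tanh\delta D .
\]
Since $k=0$ does not occur, $J$ has a bounded inverse. The pairs $(f_0,f_1)=(ag,bg)$ are exactly those with $f_1=\ee^{-\delta D}f_0$. They are the boundary values, on $\Im z=0$ and $\Im z=\delta$, of holomorphic functions $f$ on the strip between these lines, and $g=J^{-1}(af_0-bf_1)$.

For a pair $\Phi=(\phi_0,\phi_1)$ of smooth periodic functions, define $\cT_\Phi=J^{-1}(a\phi_0a-b\phi_1b)$. Then $\cT_\Phi^*J=J\cT_{\bar\Phi}$ and $[\cT_\Phi,D]=\ii\cT_{\Phi_x}$. If $\phi_1=\ee^{-\delta D}\phi_0$, multiplication by $\Phi$ preserves the pairs $(ag,bg)$. In that case, for every pair $\Psi$ and with componentwise products,
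\begin{equation}
\label{product}
\cT_\Psi\cT_\Phi=\cT_{\Psi\Phi},\qquad\cT_{\bar\Phi}\cT_\Psi=\cT_{\bar\Phi\Psi},
\end{equation}
where the second identity follows from the first by taking adjoints.

Now let $U=(u,-v)$, and let $\Phi$ be the mean-zero pair with $\phi_0=(2\sinh\delta D)^{-1}(\ee^{\delta D}u_x+v_x)$ and $\phi_1=\ee^{-\delta D}\phi_0$. In Fourier space one checks that
\[
\Phi+\bar\Phi=U_x,\qquad\ii(\Phi-\bar\Phi)_x=(Tu_{xx}+\tilde Tv_{xx},\,Tv_{xx}+\tilde Tu_{xx}).
\]
Thus \eqref{2ILW} reads $U_t+2UU_x+\ii(\Phi-\bar\Phi)_x=0$. Define
\begin{equation}
Q=DJ-aua-bvb,\qquad\cL=J^{-1}Q=D-\cT_U,\qquad B=\cT_{\Phi-\bar\Phi}-\ii\cT_U^2 .
\end{equation}
The operator $Q$ is self-adjoint and bounded below, and it has compact resolvent. By \eqref{product},
\begin{align*}
[B,\cL]&=\ii\cT_{(\Phi-\bar\Phi)_x}-[\cT_\Phi-\cT_{\bar\Phi},\cT_U]+\cT_U\cT_{U_x}+\cT_{U_x}\cT_U\\
&=\ii\cT_{(\Phi-\bar\Phi)_x}+2\cT_U\cT_\Phi+2\cT_{\bar\Phi}\cT_U=-\cT_{U_t}=\dot\cL .
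\end{align*}
Furthermore, $B$ is bounded on every $H^s$ and $B^*J+JB=0$. The solution of $\dot V=BV$, $V(0)=1$, is therefore invertible on every $H^s$ and satisfies
\begin{equation}
\label{conj}
V^*JV=J,\qquad\cL(t)V=V\cL(0),\qquad V^*Q(t)V=Q(0).
\end{equation}
Consequently, \emph{for each $r\in\R$, the index $\nu(r)$ of $Q-rJ$ is independent of time.}

\subsection{Periodic solutions}
\label{app:per}
We use the following results of G\'erard and Kappeler,\cite{GK} rescaled to period $L$. Let $w$ be smooth, real, and periodic with mean zero, let $\lambda_0<\lambda_1<\cdots$ be the eigenvalues of $\LB_w$, and put $\xi_w(r)=\#\{j:\lambda_j<r\}-\#\{j\geq0:2\pi j/L<r\}$. Then $\xi_w\geq0$ and
\begin{equation}
\label{trace}
4\pi\int\xi_w\,dr=\|w\|^2,\qquad4\pi\int\Big(r+\frac\pi L\Big)\xi_w\,dr=\mathcal H(w)\equiv\int\Big(\frac12w|D|w-\frac13w^3\Big)dx.
\end{equation}
(For $L=2\pi$ one has $\lambda_j=j-\sum_{k>j}\gamma_k$ with gaps $\gamma_k\geq0$, and \eqref{trace} comes from expanding the product formula in Proposition~3.1 of Ref.~[\onlinecite{GK}].)

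\begin{proof}[Proof of Theorem~\ref{thm:per}]
Conjugating by $|J|^{-1/2}$ shows that $\nu(r)$ is the index of $\hat Q-r\sgn D$, where
\[
\hat Q=|D|-(\Pi+d)u(\Pi+d)-(\Pi'+d')v(\Pi'+d').
\]
Here $d$ has the symbol $d(k)=|1-\ee^{-2\delta k}|^{-1/2}-1_{k>0}>0$, and $d'(k)=d(-k)$. For $k>0$ we have $d(k)+d(-k)=\sqrt{\coth(\delta k/2)}-1$, so $\sum_kd(k)=\sigma$.

Let $Q_0=|D|-\Pi u\Pi-\Pi'v\Pi'$, and let $\nu_0(r)$ be the index of $Q_0-r\sgn D$. Let $\nu_*(r)$ be the same function with $u,v$ replaced by their means $m_u,m_v$; the means are conserved. The first block of $Q_0$ is unitarily equivalent to $\LB_{u-m_u}-m_u+\pi/L$. After complex conjugation, the same holds for the second block and $v$. Thus
\[
\nu_0(r)-\nu_*(r)=\xi_{u-m_u}(r+m_u-\pi/L)+\xi_{v-m_v}(-r+m_v-\pi/L),
\]
and \eqref{trace} gives
\begin{equation}
\label{K2}
4\pi\int(\nu_0-\nu_*)\,dr+L(m_u^2+m_v^2)=K^2 .
\end{equation}

Next we compare $\nu$ with $\nu_0$. With $e_k=L^{-1/2}\ee^{\ii kx}$ and $g_k=(\Pi+d/2)ue_k$,
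\[
(\Pi+d)u(\Pi+d)-\Pi u\Pi=\sum_kd(k)\,(g_ke_k^*+e_kg_k^*),\qquad\|g_k\|\leq(1+\sigma/2)L^{-1/2}\|u\|,
\]
and similarly for $v$. For every $\epsilon>0$ we have $\pm(g_ke_k^*+e_kg_k^*)\leq\epsilon^{-1}e_ke_k^*+\epsilon g_kg_k^*$. Summing, and optimizing in $\epsilon$ (we may assume $K\neq0$), we obtain an operator $G\geq0$ with
\[
\pm(\hat Q-Q_0)\leq G,\qquad\tr G\leq\frac{2\sigma}\epsilon+\frac{\epsilon\sigma(1+\sigma/2)^2K^2}L=\frac{\sqrt2\,\sigma(2+\sigma)K}{\sqrt L}.
\]
The operator $P=G+(\sgn D)G(\sgn D)\geq G$ commutes with $\sgn D$. Let $\nu_\pm(r)$ be the index of $Q_0\pm P-r\sgn D$. Both $\nu$ and $\nu_0$ lie between $\nu_+$ and $\nu_-$.

Since $Q_0\pm P$ is block diagonal, $\nu_\pm(r)$ counts the eigenvalues below $r$ in the first block and those below $-r$ in the second. Hence $\int(\nu_--\nu_+)\,dr$ is the sum of all eigenvalue shifts from $Q_0-P$ to $Q_0+P$. This sum equals $2\tr P=4\tr G$, so
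\[
4\pi\int|\nu-\nu_0|\,dr\leq16\pi\tr G\leq C_*K .
\]
By \eqref{K2}, the conserved quantity $4\pi\int(\nu-\nu_*)\,dr+L(m_u^2+m_v^2)$ differs from $K^2$ by at most $C_*K$. Therefore $|K(t)^2-K(0)^2|\leq C_*(K(t)+K(0))$, which gives \eqref{almost}.
\end{proof}

\subsection{Decaying solutions on the line}
\label{app:line}
We prove Theorem~\ref{thm:line}(a). The constant $C_*$ diverges as $L\to\infty$, so a different argument is needed.

Fix a smooth even function $\chi$ with $0\leq\chi\leq1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $L\geq1$, multiply the data by $\chi(8x/L)$ and extend them periodically from $[-L/2,L/2]$. Then subtract from $u$ a constant in $(0,L^{-2})$ chosen so that $Q(0)$ is invertible. This is possible because the eigenvalues of $Q+\epsilon a^2$ increase strictly with $\epsilon$. The $H^2$ norms, the $L^1$ norms, and the first absolute moments of these periodic data are bounded uniformly in $L$.

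Until the last step, $(u,v)$ denotes the resulting periodic solution, and $K'=1+K(t)$. Constants in $\lesssim$ and $O(\cdot)$ may depend on $\delta$ and the data, but not on $L$ or $t$. We use three elementary facts, all uniform in $L$:
\begin{itemize}
\item A multiplier with smooth, compactly supported symbol has a kernel that is bounded in $L^1\cap L^\infty$.
\item A multiplier with bounded, exponentially decaying symbol maps $L^1$ to $L^2$ and $L^2$ to $L^\infty$.
\item On antiperiodic functions, the kernel of $D^{-1}$ has modulus $1/2$.
\end{itemize}

\subsubsection{Consequences of the initial data}
Let $n=\nu(0)$ be the index of $Q$. We claim that $n\lesssim1$ and that there are time-independent numbers $\mu_1,\ldots,\mu_n=O(1)$ such that
\begin{equation}
\label{definite}
\langle Qg,g\rangle\geq0\quad\text{whenever }g=\prod_{j=1}^n(\cL-\bar\mu_j)\,g'\text{ with }g'\text{ smooth.}
\end{equation}
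By \eqref{conj}, it suffices to consider $t=0$.

Split $g=g_<+g_>$ with $g_<=\chi(D/k_0)g$, and put $p(g)=\int(|u||ag|^2+|v||bg|^2)\,dx$. If the constant $k_0$ is large in terms of the sup norms of the data, then
\begin{equation}
\label{split}
\langle Qg,g\rangle\geq\langle DJg_<,g_<\rangle-2p(g_<)+\|g_>\|^2 .
\end{equation}
On the subspace of codimension two where $ag_<$ and $bg_<$ vanish at $x=0$, we have $|ag_<(x)|^2+|bg_<(x)|^2\lesssim|x|\langle DJg_<,g_<\rangle$. There the trace of $p$ relative to the form $DJ$ is $\lesssim\int|x|(|u|+|v|)\,dx$. Hence $n\lesssim1$, as in Bargmann's bound.

The space $H^{1/2}$ with the inner product $\langle Q\,\cdot,\cdot\rangle$ is a Pontryagin space with $n$ negative squares, and $\cL^{-1}=Q^{-1}J$ is bounded and self-adjoint in it. By Pontryagin's theorem,\cite{P} such an operator has an $n$-dimensional invariant subspace $\mathcal N$ on which the inner product is nonpositive. Let $\mu_j$ be the eigenvalues of $\cL$ on $\mathcal N$. The vectors $g$ in \eqref{definite} are $Q$-orthogonal to $\mathcal N$. Since $\mathcal N$ is a maximal nonpositive subspace, \eqref{definite} follows.

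Each $\mu=\mu_j$ has an eigenvector $g$ with $\langle Qg,g\rangle\leq0$. By \eqref{split}, $\|g_>\|\lesssim\|g_<\|_\infty$, and so $\|uag\|_1+\|vbg\|_1\lesssim\|g_<\|_\infty$. If $|\mu|>4k_0$, the eigenvalue equation gives
\[
g_<=\chi(D/k_0)J^{-1}(D-\mu)^{-1}(aua+bvb)g .
\]
Using the kernel of $D^{-1}$, we get $\|g_<\|_\infty\lesssim|\mu|^{-1}\|g_<\|_\infty$. Since $g\neq0$, this proves $\mu_j=O(1)$.

\subsubsection{Control of low frequencies}
Below, $\iint$ is the integral over one period of the strip $0<\Im z<\delta$. If $f$ is the holomorphic function with boundary values $(f_0,f_1)=(ag,bg)$, then
\begin{equation}
\label{dirichlet}
\langle Qg,g\rangle=\langle(D-u)f_0,f_0\rangle-\langle(D+v)f_1,f_1\rangle=2\iint|f'|^2-\int\big(u|f_0|^2+v|f_1|^2\big)dx .
\end{equation}

\begin{lemma}
\label{lem:index}
Let $V_0,V_1$ be smooth, real, and periodic, and let $\theta\in\R$. On holomorphic functions with $f(z+L)=\ee^{\ii\theta}f(z)$, the form \eqref{dirichlet} with $(u,v)$ replaced by $(V_0,V_1)$ has index at least $\frac1{2\pi}\int(V_0+V_1)\,dx-2$.
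\end{lemma}

\begin{proof}
Subtract from each $V_i$ a constant in $(0,2\pi/L]$ so that $\int V_i\,dx=2\pi m_i$ with $m_i\in\Z$. It suffices to show that the new form is nonpositive on a subspace of dimension at least $m_0+m_1$.

Put $\eta_0=\exp(-\ii\int^xV_0)$ and $\eta_1=\exp(\ii\int^xV_1)$. On quasiperiodic $H^1$ functions, $a\eta_0a-b\eta_1b$ is a compact perturbation of the direct sum of Toeplitz operators $\Pi\eta_0\Pi-\Pi'\eta_1\Pi'$. Its Fredholm index is therefore $m_0+m_1$. If $g$ is in its kernel, then $g_0=\eta_0ag$ and $g_1=\eta_1bg$ satisfy $g_1=\ee^{\delta D}g_0$. The form equals $\langle Dg_0,g_0\rangle-\langle Dg_1,g_1\rangle$, which is nonpositive because $k(1-\ee^{2\delta k})\leq0$.
\end{proof}

For a pair $\phi=(\phi_0,\phi_1)$ of periodic functions, let $\cD(\phi)$ be the Dirichlet integral of its harmonic extension to the strip. By Dirichlet's principle, $\cD(\phi)$ is bounded by a constant times either of
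\[
\|\phi_0\|^2_{H^{1/2}}+\|\phi_1\|^2_{H^{1/2}},\qquad\|\phi_0'\|^2+\|\phi_1'\|^2+\|\phi_0-\phi_1\|^2 .
\]

\begin{lemma}
\label{lem:low}
For all times and all smooth $\phi$, we have $\big|\int(u\phi_0+v\phi_1)\,dx\big|\lesssim\|\phi\|_\infty+\cD(\phi)^{1/2}$.
\end{lemma}

\begin{proof}
We may assume that $\phi$ is real with $\|\phi\|_\infty\leq1/2$ and $\cD(\phi)\leq1$. Let $q$ be the periodic harmonic function with boundary values $\frac12\log(1+\phi_i)$, and let $\Theta$ be holomorphic with $|\Theta|=\ee^q$. Then $\Theta$ is quasiperiodic and $|\Theta|^2\leq2$. By Dirichlet's principle, $\iint|\Theta'|^2\leq2\iint|\nabla q|^2\leq2$.

Let $f$ be holomorphic and such that $\Theta f$ is antiperiodic. Since $|f|^2$ is subharmonic, it is bounded by the harmonic extension of its boundary values. Hence
\[
\iint|\Theta'|^2|f|^2\leq\int\big(\beta_0|f_0|^2+\beta_1|f_1|^2\big)dx ,
\]
where the smooth functions $\beta_i\geq0$ are independent of $f$ and $\int(\beta_0+\beta_1)\,dx=\iint|\Theta'|^2\leq2$. Now use $|(\Theta f)'|^2\leq4|f'|^2+2|\Theta'|^2|f|^2$. It shows that the form \eqref{dirichlet} at $\Theta f$ is at most four times the form of Lemma~\ref{lem:index} at $f$, with
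\[
V_0=\tfrac14u(1+\phi_0)-\beta_0,\qquad V_1=\tfrac14v(1+\phi_1)-\beta_1 .
\]
So $\int(V_0+V_1)\,dx\leq2\pi(n+2)$, which gives $\int(u\phi_0+v\phi_1)\,dx\leq8\pi(n+2)+8-\int(u+v)\,dx$. The right side is conserved and $O(1)$. The same bound holds for $-\phi$.
\end{proof}

Taking $\phi=(1_{[-s,s]}(D)u,0)$, and likewise for $v$, and using Bernstein's inequality, we obtain
\begin{equation}
\label{besov}
\|1_{[-s,s]}(D)u\|^2+\|1_{[-s,s]}(D)v\|^2\lesssim s\qquad(s\geq1).
\end{equation}

\subsubsection{Exclusion of deep bound states}
We now show that
\begin{equation}
\label{bottom}
\Pi(D-u)\Pi\geq-CK',\qquad\Pi(D-v)\Pi\geq-CK' .
\end{equation}
Complex conjugation interchanges $u$ and $v$ in $Q$ and changes the sign of $J$. It therefore suffices to treat $u$.

Write $g_\lo=\chi(D)g$ and $g_\hi=g-g_\lo$, and introduce the norm
\[
\|g\|_X=\|g_\lo\|_\infty+\|Jg\| .
\]
Then $\|g\|_X\lesssim\|g\|$ and $\|g_\hi\|+\|Dg_\lo\|\lesssim\|g\|_X$. If $h$ has frequencies in $[-2,2]$, then
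\begin{equation}
\label{bilinear}
|\langle(aua+bvb)g,h\rangle|+|\langle(bua+avb)g,h\rangle|\lesssim K'\|g\|_X\big(\|h\|_\infty+\|Dh\|\big).
\end{equation}
For $g_\hi$ this is the Cauchy-Schwarz inequality. For $g_\lo$ apply Lemma~\ref{lem:low} to the pairs $(ag_\lo\,\overline{ah},\,bg_\lo\,\overline{bh})$ and $(ag_\lo\,\overline{bh},\,bg_\lo\,\overline{ah})$. The difference of the two components is controlled in $L^2$ because $a-b=J/(a+b)$.

Since $1-J=2b^2$ and $1+J=2a^2$, we have
\[
\cL=S-W,\qquad S=D-aua+bvb,\qquad W=(\sinh\delta D)^{-1}(bua+avb),
\]
and $S$ is self-adjoint. We claim that $\|Wg\|_X\lesssim K'\|g\|_X$. The operator $JW$ contains the smoothing factor $(\cosh\delta D)^{-1}$, so $\|JWg\|\lesssim K\|g\|_X$. The value of $(Wg)_\lo$ at a point is $\langle(bua+avb)g,h\rangle$, where $h$ is a translate of the kernel of $\chi(D)/\sinh\delta D$. This kernel satisfies $\|h\|_\infty+\|Dh\|\lesssim1$, so \eqref{bilinear} proves the claim.

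Next, $\|(S-\ii R)^{-1}g\|_X\lesssim R^{-1}\|g\|_X$ for $R\geq K'$. For $g_\hi$ this follows from self-adjointness. For $g_\lo$ put $h=(D-\ii R)^{-1}g_\lo$ and use
\[
(S-\ii R)^{-1}g_\lo=h+(S-\ii R)^{-1}(aua-bvb)h,\qquad\|h\|_\infty+\|h\|_X\lesssim R^{-1}\|g\|_X .
\]
A Neumann series now gives, for a sufficiently large constant $C_1$,
\begin{equation}
\label{resolvent}
\|(\cL-\ii R)^{-1}\|_{X\to X}\lesssim R^{-1}\qquad(R\geq C_1K').
\end{equation}

Suppose that $\Pi(D-u)\Pi$ has an eigenvalue $-R$ with $R\geq C_1K'$. Let $e=\Pi e$ be a corresponding smooth eigenfunction with $\|e\|=1$. From $(D+R)e=\Pi(ue)$ we get $\|m(D)e\|\lesssim K/R$ for every fixed bounded symbol $m$ that decays exponentially as $k\to+\infty$. In particular, $\langle Je,e_\hi\rangle=1+O(K/R)$. Moreover,
\[
Se+Re=(\Pi-a)ue+au(1-a)e+bvbe
\]
has $L^2$ norm $O(K)$. Hence $\cL e=-Re+O_X(K')$, where $O_X$ refers to the norm $\|\cdot\|_X$.

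By \eqref{resolvent}, the commuting operators
\[
G_j=(\cL-\bar\mu_j)(\cL-\ii R)^{-1}=1+(\ii R-\bar\mu_j)(\cL-\ii R)^{-1}
\]
are uniformly bounded on $X$, and $G_je=(1+\ii)^{-1}e+O_X(K'/R)$. Thus $g=G_1\cdots G_ne$ satisfies
\[
g=(1+\ii)^{-n}e+O_X(K'/R),\qquad\cL g=-Rg+O_X(K').
\]
Using \eqref{definite} and \eqref{bilinear}, we find
\[
0\leq\langle Qg,g\rangle=\langle J\cL g,g_\hi\rangle+\langle Jg,Dg_\lo\rangle-\langle(aua+bvb)g,g_\lo\rangle=-2^{-n}R+O(K').
\]
Since $n\lesssim1$, this gives $R\lesssim K'$ and proves \eqref{bottom}.

\subsubsection{The $L^2$ bound}
Let $\xi=\xi_{u-m_u}+\xi_{v-m_v}\geq0$. The means are $O(1/L)$. So \eqref{trace} gives $K^2=4\pi\int\xi\,dr+O(1)$, and \eqref{bottom} shows that $\xi$ vanishes below $-CK'$.

The Hamiltonian of \eqref{2ILW},
\[
\int\Big(\frac{u^3+v^3}3+\frac{uTu_x+vTv_x}2+u\tilde Tv_x\Big)dx ,
\]
is conserved and $O(1)$. It equals $-\mathcal H(u-m_u)-\mathcal H(v-m_v)+O(K'^2)$. By \eqref{trace}, $\int r\xi\,dr\lesssim K'^2$, and hence $\int_0^\infty r\xi\,dr\lesssim K'^3$. For $M=CK'^{3/2}$ with $C$ large, this yields
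\begin{equation}
\label{tail}
\int_{|r|>M}\xi\,dr\lesssim K'^{3/2}.
\end{equation}

For $|r|\leq M$ we use the eigenvalues of the operator behind the BO perturbation determinant.\cite{T} Let $w=u-m_u$ and $R_\tau=(\LB_{\tau w}-\ii M)^{-1}$, and let $\beta_j$ be the nonzero eigenvalues of $Y=\Pi wR_0$. They are not real, because $\LB_{\tau w}$ is self-adjoint for all real $\tau$. We have $\tr(\Pi w\Im R_0)=0$, since $w$ has mean zero, and $\Pi w(R_\tau-R_0)=\tau Y^2(1-\tau Y)^{-1}$. First-order perturbation theory and Lidskii's theorem\cite{S} therefore give
\[
\int\frac{M\xi_w(r)}{r^2+M^2}\,dr=\int_0^1\tr(\Pi w\Im R_\tau)\,d\tau=-\sum_j\Im\big(\log(1-\beta_j)+\beta_j\big)\lesssim\sum_j|\beta_j|^2 ,
\]
with the principal branch of the logarithm. By Weyl's inequality,\cite{S} the last sum is at most the squared Hilbert-Schmidt norm of $|R_0|^{1/2}\Pi w|R_0|^{1/2}$. Write $w=\sum_kw_k\ee^{\ii kx}$. This squared norm is
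\[
\lesssim L\sum_k|w_k|^2\,\frac{\log(2+|k|/M)}{M+|k|}\lesssim\sum_{j\geq0}\frac{1+j}{2^jM}\min(2^jM,K^2)\lesssim\log^2(1+K'),
\]
where we used \eqref{besov}. The same holds for $v$, so $\int_{-M}^M\xi\,dr\lesssim M\log^2(1+K')$. Together with \eqref{tail}, this gives
\[
K^2\lesssim K'^{3/2}\log^2(1+K').
\]
Hence $K(t)\lesssim1$, uniformly in $t$ and $L$.

\subsubsection{The limit $L\to\infty$}
By Lemma~\ref{lem:global}, on bounded time intervals the periodic solutions are bounded in $H^2$, and their time derivatives are bounded in $L^2$, uniformly in $L$. A subsequence therefore converges locally uniformly on $\R\times\R$. The operators $T\partial_x^2$ and $\tilde T\partial_x^2$ have smooth symbols and map test functions to Schwartz functions. So the limit solves \eqref{2ILW} on the line, belongs to $L^\infty_{\rm loc}(\R;H^2)$, and has the given data. By uniqueness it is the given solution, and Fatou's lemma proves Theorem~\ref{thm:line}(a).\qed

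\subsection{Growth without decay}
\label{app:growth}
We prove Theorem~\ref{thm:line}(b). In terms of $\rho=u+v$ and $q=u-v$, the equation is
\[
\rho_t=-(u^2-v^2)_x-(T-\tilde T)q_{xx},\qquad q_t=\partial_x\big(D\coth(\delta D/2)\rho-u^2-v^2\big).
\]
The symbol of $(T-\tilde T)\partial_x^2$ is $O(|k|^3)$, and $k\coth(\delta k/2)=2/\delta+O(k^2)$.

Fix $t\geq1$, and put $K_*=1+\sup_{[0,t]}K$, $\ell=t^{5/6}$, and $\phi(y)=y\ee^{-y^2}$. Let $m=\int\rho\,\phi'(x/\ell)\,dx$. On $[0,t]$ the two equations give
\[
|\dot m|\lesssim\frac{K_*^2}\ell,\qquad\frac d{ds}\int q(x,s)\phi(x/\ell)\,dx=-\frac{2m(s)}{\delta\ell}+O\Big(\frac{K_*^2}\ell\Big).
\]
We have $q(x,0)=0$ and $|\int q\,\phi(x/\ell)\,dx|\lesssim K_*\ell^{1/2}$. Integrating over $[0,t]$ therefore yields
\[
\frac{t\,|m(0)|}\ell\lesssim K_*\ell^{1/2}+\frac{K_*^2t^2}{\ell^2}+\frac{K_*^2t}\ell .
\]
As $\ell\to\infty$,
\[
\ell^{-2/5}m(0)\to2\epsilon\int|y|^{-3/5}\phi'(y)\,dy=\frac{6\epsilon}5\int|y|^{-3/5}\ee^{-y^2}dy\neq0 .
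\]
For large $t$ we conclude that $t^{1/2}\lesssim K_*t^{5/12}+K_*^2t^{1/3}$, so $K_*\gtrsim t^{1/12}$. For bounded $t$ the claim follows from $K(0)>0$.\qed

\end{document}
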